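\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Lang[1]{\mathcal{L}_{#1}}
\newcommand\defin[1]{\textbf{#1}}

\begin{document}

\title{The exact cost of pulling back a grammar along an automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bar-Hillel construction intersects a context-free grammar of size $g$ with an $n$-state automaton and returns a grammar of size $O(gn^3)$.
We prove that no construction does better, even for deterministic automata over a fixed alphabet.
The lower bound is unconditional, and on our examples it matches the number of rules of the pullback grammar up to a factor $1+o(1)$.
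It is an instance of a theorem on multiple context-free grammars: in dimension $k$ and rank $r$ the intersection may require $gn^{k(r+1)}$ rules, for every pair $(k,r)$ with $r\ge2$ other than those where the rank can always be lowered.
In particular, the exponent $6$ is optimal for tree-adjoining grammars.
We deduce that the triple construction for pushdown automata is optimal in size, and we show that the cubic blow-up already occurs for the Dyck language on one pair of brackets.
Finally, we prove that the cost of transducing a tree contour language is always at most linear, exactly quadratic, or exactly cubic, according to a simple condition on its grammar.
\end{abstract}

\maketitle

\section*{Introduction}

In their categorical account of the Chomsky-Sch\"utzenberger theorem \cite{MZ}, Melli\`es and Zeilberger represent both grammars and automata as functors.
From this point of view, the classical proof that context-free languages are closed under intersection with regular languages \cite{BPS} is a pullback followed by an image: each rule of the grammar is lifted in all possible ways to the states of the automaton.
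The same recipe applies to grammars over any operad.
It is also the basis of the view of parsing as intersection \cite{Lang}, in which the exponents $3$ for context-free grammars and $6$ for tree-adjoining grammars simply count the states needed to lift a binary rule.

The universal property of the pullback concerns derivations.
It leaves open whether the \emph{language} so obtained has a much smaller grammar, whose derivations are unrelated to the original ones.
There is room for such a grammar to exist.
A deterministic automaton over a fixed alphabet has only $O(n)$ transitions, so counting arguments give no superlinear lower bound.
The optimality theorem of Goldstine, Price and Wotschke \cite{GPW} counts nonterminals, and therefore stops at $n^2$.

We show that in the worst case essentially no rule of the pullback can be spared.
The idea is visible in the language of words
\begin{equation}\label{eq:intro}
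s_1\; c_1^{p}\,a_1^{x}\,b_1^{y}\,d_1^{p}\;\;
s_2\; c_2^{q}\,a_2^{y}\,b_2^{z}\,d_2^{q}\;\;
s_3\; c_3^{r}\,a_3^{z}\,b_3^{x}\,d_3^{r}
\qquad (x,y,z\in\N,\ \ p,q,r<n).
\end{equation}
A fixed grammar matches the exponents $x,y,z$, and an $n$-state automaton matches $p,q,r$.
When $x,y,z$ are large, pumping forces any derivation in any grammar for \eqref{eq:intro} to have three legs, one for each unbounded exponent.
The legs meet at a single rule, which we call a \emph{junction}.
The two copies of $p$ lie on different legs, as do those of $q$ and of $r$, so the junction must remember all three numbers.
This takes $n^3$ rules.

The proofs are elementary, and the scope of the result should be stated plainly.
It determines the size of the output of the intersection problem.
It does not bound the time needed to decide emptiness or membership, and it does not extend to grammars with negative weights, for which the cubic bound is false.

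Section~\ref{sec:pullback} recalls the upper bounds, Section~\ref{sec:junctions} develops pumps and junctions, and Section~\ref{sec:optimality} proves the optimality theorem and its variants.
Each closes with a discussion of related work.
Section~\ref{sec:conclusion} lists what remains open.

\section{The size of a pullback grammar}\label{sec:pullback}

This section fixes our conventions and counts the rules produced by the standard constructions.
Nothing in it is new.

\subsection{Preliminaries on multiple context-free grammars}

\begin{defi}
A \defin{grammar of dimension $k$} consists of finitely many nonterminals, each with between $1$ and $k$ components, a start symbol with one component, and finitely many rules
\[
A(\alpha_1,\dots,\alpha_h)\leftarrow B_1(\vec y_1),\dots,B_e(\vec y_e).
\]
Here the $\vec y_i$ are disjoint tuples of distinct variables, and the $\alpha_j$ are words of terminals and these variables, such that each variable occurs exactly once in $\alpha_1\cdots\alpha_h$.
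The rule has \defin{rank} $e$ and \defin{size} $1+e+|\alpha_1\cdots\alpha_h|$.
The rank of a grammar is the largest rank of its rules, and its size is the sum of their sizes.
\end{defi}
\noindent
These are the multiple context-free grammars of \cite{SMFK}, which appear in \cite{MZ} as generalized context-free grammars.
Dimension $1$ gives ordinary context-free grammars (CFGs), with empty and unit rules allowed.
One may also permit rules that delete variables.
Eliminating them multiplies the number of rules by at most $2^k$, so the orders of growth below are unaffected.

A \emph{derivation} is a finite tree of rules with matching nonterminals.
It is \emph{complete} if its root produces the start symbol, and $\Lang{G}$ is the set of words produced by complete derivations of $G$.
In a complete derivation of $w$, the components produced at a node $v$ are pairwise disjoint factors of $w$.
We say that $v$ \defin{covers} the positions of $w$ in these factors.
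A node covers everything covered by its descendants, and incomparable nodes cover disjoint sets of positions.

\subsection{Pulling back along automata and transducers}

Our deterministic automata may be partial, and they have one initial state.

\begin{prop}\label{prop:pullback}
Let $G$ have dimension $k$, and let $M$ be a deterministic automaton with $n$ states, one of them accepting.
Then $\Lang{G}\cap\Lang{M}$ has a grammar of dimension $k$ containing at most $n^{k(e+1)}$ copies of each rule of $G$ of rank $e$, and no other rules.
\end{prop}
\begin{proof}
Decorate each component of each nonterminal with a source and a target state.
Keep the decorated rules in which each $\alpha_j$ spells a path from its source to its target, where a terminal follows a transition of $M$ and a variable leads from its own source to its own target.
By induction, a decorated nonterminal produces exactly those tuples of the underlying nonterminal whose components label paths between the given states.
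Decorate the start symbol with the initial and accepting states.
By determinism, a decorated rule is determined by the sources of the components of its conclusion and the targets of the components of its premises.
These are at most $k(e+1)$ states.
\end{proof}

A \defin{transducer} is a nondeterministic finite automaton each of whose transitions reads at most one letter and writes at most one letter.
Its size is its number of states plus its number of transitions.
We may assume that it has one initial and one accepting state.

\begin{prop}\label{prop:transducer}
If $G$ is a CFG of size $g$ and $\tau$ is a transducer of size $n$, then $\tau(\Lang{G})$ has a CFG of size $O(gn^3)$.
\end{prop}
\begin{proof}
At the cost of a constant factor, all rules have one of the forms $A\to BC$, $A\to B$, $A\to a$, $A\to\varepsilon$.
With $O(n^2)$ rules, define nonterminals $E_{pq}$ producing the outputs of the paths from $p$ to $q$ that read nothing.
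Lift the four kinds of rules to
\[
A_{pq}\to B_{pp'}C_{p'q},\qquad A_{pq}\to B_{pq},\qquad A_{pq}\to E_{pp'}\,o\,E_{q'q},\qquad A_{pq}\to E_{pq},
\]
where in the third case $p'\to q'$ is a transition reading $a$ and writing $o$.
Then $A_{pq}$ produces the outputs of the paths from $p$ to $q$ that read a word of $A$.
\end{proof}

\begin{rem}\label{rem:subtraction}
Subtraction lowers the exponent.
Fix an unambiguous CFG in Chomsky normal form, and let $M$ be a deterministic automaton with $n$ states.
The $n\times n$ matrices $Y_A$ of characteristic series of the nonterminals $A_{pq}$ satisfy
\[
Y_A=\sum_{A\to BC}Y_BY_C+\sum_{A\to a}a\,M_a ,
\]
where $M_a$ is the transition matrix of $a$.
Bilinear algorithms for matrix multiplication, such as Strassen's \cite{Strassen}, do not require the entries to commute.
Introducing a nonterminal for each of their gates gives a grammar with weights in a field, of size $O(n^{\omega+\epsilon})$, that assigns weight $1$ to the words of the intersection and $0$ to all others.
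Here $\omega<3$ is the exponent of matrix multiplication.
A proof of a cubic lower bound must therefore use the absence of cancellation.
\end{rem}

\subsection{Related work}

Proposition~\ref{prop:pullback} is due to Bar-Hillel, Perles and Shamir \cite{BPS} in dimension $1$, and the construction was extended to all dimensions by Seki et al.~\cite{SMFK}.
We take its description as a pullback from \cite{MZ}.
Gildea \cite{Gildea} shows how to factor a given rule so as to minimize the parsing exponent, which optimizes over refinements of one grammar.
We will instead quantify over all grammars for the intersection.
Remark~\ref{rem:subtraction} is the analogue for grammars of Valiant's use of fast matrix multiplication \cite{Valiant}.

\section{Pumps and junctions}\label{sec:junctions}

We now set up two tools for analyzing an unknown grammar.
The first produces nodes whose components begin and end with prescribed letters.
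The second turns such nodes into a lower bound on the number of rules.

\subsection{Pumps in a language of sorted words}

Fix a linearly ordered alphabet.
A word is \defin{sorted} if its letters appear in nondecreasing order.
Write $\Psi(w)$ for the vector counting the occurrences of each letter in $w$.
The \defin{end letters} of a node are the first and last letters of its nonempty components.
In dimension $k$ there are at most $2k$ of them.

\begin{lem}\label{lem:pumps}
Let $H$ be a grammar generating only sorted words.
There is a constant $N$ with the following property.
For every complete derivation of a word $w$, we can write $\Psi(w)=\pi_0+\pi_1+\dots+\pi_h$ with nonnegative vectors, where the entries of $\pi_0$ are at most $N$ and, for each $i\ge1$:
\begin{enumerate}
\item there is $w'\in\Lang{H}$ with $\Psi(w')+j\pi_i\in\Psi(\Lang{H})$ for all $j\ge0$;
\item the support of $\pi_i$ is contained in the set of end letters of some node of the given derivation.
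\end{enumerate}
\end{lem}
\noindent
We call the nonzero vectors among $\pi_1,\dots,\pi_h$ the \defin{pumps}.
\begin{proof}
The \emph{profile} of a node records its nonterminal, which of its components are empty, and the first and last letter of each other component.
There are finitely many profiles.
The profile of a node is determined by its rule and the profiles of its children.
Only finitely many complete derivations have no repeated profile along a branch, and we let $N$ bound the lengths of their words.

Suppose that a complete derivation of $w'$ has a node $v$ and a proper descendant $v'$ with the same profile.
Let $\pi$ count the letters covered by $v$ and not by $v'$.
Repeating the part of the derivation between $v$ and $v'$ shows that $\pi$ satisfies (1).

Let $\sigma$ be a letter that occurs in a component of $v$ and is not an end letter of $v$.
Since $w'$ is sorted, $\sigma$ lies strictly between the first and last letters of that component.
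The corresponding component of $v'$ is a factor of $w'$ with the same first and last letters, so it contains every occurrence of $\sigma$ in $w'$.
Thus $\pi(\sigma)=0$, and $\pi$ is supported on the end letters of $v$.

Replacing the subtree at $v$ by the subtree at $v'$ subtracts $\pi$ from $\Psi(w')$ and leaves the profiles of the remaining nodes unchanged.
Starting from the given derivation, repeat this step until no profile is repeated along a branch.
Every profile met on the way is the profile of a node of the given derivation, which proves (2).
\end{proof}

\subsection{Prime patterns}

A rule of rank $r$ connects $r+1$ parts of a derivation: its context, numbered $0$, and its $r$ subderivations.
A pattern records the order in which the word visits these parts.

\begin{defi}
Let $k\ge1$, $r\ge2$ and $m=k(r+1)$.
A \defin{$(k,r)$-pattern} is a sequence $\ell_0\ell_1\cdots\ell_m$ of \defin{legs} in $\{0,\dots,r\}$ such that $\ell_0=\ell_m=0$, consecutive terms differ, and each leg occurs $k$ times among $\ell_1,\dots,\ell_m$.
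An \emph{$S$-block} is a maximal nonempty interval of indices $j$ with $\ell_j\in S$.
The pattern is \defin{prime} if there are more than $k$ $S$-blocks for every $S\subseteq\{1,\dots,r\}$ with $2\le|S|<r$.
\end{defi}

\begin{exa}\label{exa:patterns}
For $r=2$ every pattern is prime.
Concatenation has the $(1,2)$-pattern $0120$.
Adjunction, which wraps one pair of words around another, has the $(2,2)$-pattern $0120210$.
\end{exa}

Call $(k,r)$ \defin{admissible} if $r=2$, or $r=3$ and $k\ge3$, or $r\ge4$ and $k\ge2$.
The other pairs with $r\ge2$ are $(2,3)$ and $(1,r)$ for $r\ge3$.
For those pairs, every grammar is equivalent to one of the same dimension and rank $2$ \cite{RS}.

\begin{prop}\label{prop:prime}
Every admissible pair has a prime pattern.
\end{prop}
\begin{proof}
An Euler circuit from $0$ in a connected, loopless, $2k$-regular multigraph on $\{0,\dots,r\}$ is a $(k,r)$-pattern.
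If $0\notin S$, the number of $S$-blocks is half the number of edges leaving $S$.
So we need more than $2k$ edges to leave each set $S$ with $2\le|S|\le r-1$.

For $r=2$, take a triangle with all edges of multiplicity $k$.

For $r=3$, give the three perfect matchings of $K_4$ the multiplicities $k-1$, $k-1$ and $2$.
All are less than $k$, so more than $4k-2k$ edges leave each pair of vertices.

For $r\ge4$, work modulo $r+1$.
Take $k-1$ \emph{short} edges from $i$ to $i+1$ and one \emph{long} edge from $i$ to $i+2$, for each $i$.
If $S$ is a cyclic interval, it is left by $2(k-1)$ short edges and $4$ long edges.
Otherwise it is left by at least $4(k-1)\ge2k$ short edges, and we are done if a long edge leaves it as well.
If none does, then $r+1\ge6$ is even and $S$ is a parity class, which is left by $(r+1)(k-1)>2k$ short edges.
\end{proof}

\subsection{Counting junctions}

Fix a prime $(k,r)$-pattern.
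Let $\Sigma$ be the alphabet of $5m$ letters
\[
s_1<c_1<a_1<b_1<d_1<\ \cdots\ <s_m<c_m<a_m<b_m<d_m .
\]
The letters $s_j,c_j,a_j$ are \defin{owned} by the leg $\ell_{j-1}$, and $b_j,d_j$ by the leg $\ell_j$.
In particular, $c_j$ and $d_j$ have different owners, and $s_1$ is owned by $0$.
We call $s_j,c_j,d_j$ \defin{markers} and $a_j,b_j$ \defin{fillers}.

\begin{defi}
A sorted word is \defin{balanced} with \defin{label} $(t,p_1,\dots,p_m)$ if $t\ge1$ and, for every $j$, the letter $s_j$ occurs $t$ times and the letters $c_j$ and $d_j$ each occur $p_j$ times.
A complete derivation of a balanced word is \defin{split} if it has nodes $v_0,\dots,v_r$ such that:
\begin{itemize}
\item for $i\ge1$, the marker occurrences covered by $v_i$ are exactly those owned by $i$;
\item the marker occurrences covered by $v_0$ are exactly those not owned by $0$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:junction}
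Let $H$ be a grammar of dimension $k$, of any rank, that generates only balanced words.
Then $H$ has at least as many rules as there are labels of words with a split derivation.
\end{lem}
\begin{proof}
Consider a split derivation.
Each leg owns some marker that occurs in the word, since $t\ge1$.
Hence $v_1,\dots,v_r$ are pairwise incomparable, and $v_0$ is a proper ancestor of all of them.
Let $u$ be the lowest common ancestor of $v_1,\dots,v_r$.
We call $u$ the \emph{junction}.
It is equal to $v_0$ or a descendant of it.

Take a child of $u$, and let $S$ be the set of $i\ge1$ such that $v_i$ lies in its subtree.
Then $|S|<r$, and the child covers exactly the marker occurrences owned by legs in $S$.
The letters $s_1,\dots,s_m$ all occur, in this order, and their owners are $\ell_0,\dots,\ell_{m-1}$.
Components are factors of the word, so the child needs a separate component for each $S$-block.
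As the pattern is prime, $|S|\le1$.
Thus each child of $u$ covers either no markers or exactly the markers of one leg $i\ge1$, and each leg $i\ge1$ has such a child.

We claim that the rule at the junction determines the label.
Suppose that split derivations with labels $(t,\vec p\,)$ and $(t',\vec p\,')$ use the same rule at their junctions $u$ and $u'$.
Fix $i\ge1$.
Replace the subtree at the child of $u$ that covers leg $i$ by the subtree in the same argument position under $u'$.
The result is a complete derivation, so its word is balanced.
Therefore the change $\delta$ in the letter counts satisfies
\[
\delta(s_1)=\dots=\delta(s_m),\qquad \delta(c_j)=\delta(d_j)\quad(1\le j\le m).
\]
Neither subtree covers $s_1$, so $\delta(s_j)=0$ for all $j$.
It follows that the new subtree also covers the markers of leg $i$, and that $t'=t$.
Hence $\delta$ vanishes on markers not owned by $i$.
Since $c_j$ and $d_j$ have different owners, $\delta(c_j)=\delta(d_j)=0$ for all $j$.
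This says that $p'_j=p_j$ whenever $i$ owns $c_j$ or $d_j$.
For every $j$, one of these two letters is owned by a leg other than $0$.
Letting $i$ vary, we obtain $\vec p\,'=\vec p$.
\end{proof}

\subsection{Related work}

Lemma~\ref{lem:pumps} adapts the usual proof of Parikh's theorem \cite{Parikh}.
In dimension $1$, the restriction of a pump to two letters is familiar from the theory of bounded context-free languages, where it is used to prove inherent ambiguity \cite{Ginsburg}.
The use of an indecomposable ordering to force a rule of high rank is due to Rambow and Satta \cite{RS}, who separate classes of languages by this means.
Exchanging subtrees is likewise a standard way to bound the number of nonterminals.
Lemma~\ref{lem:junction} applies the exchange to all the children of a single node, so as to distinguish rules.

\section{The optimality theorem}\label{sec:optimality}

In \S\ref{sec:witnesses} we define the grammars and automata that attain the bound, and in \S\ref{sec:main} we prove the theorem.
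We then adapt the argument to the Dyck language in \S\ref{sec:dyck} and to tree contour languages in \S\ref{sec:contours}.
Implicit constants may depend on $k$ and $r$.

\subsection{The witnesses}\label{sec:witnesses}

Keep the prime pattern and the alphabet $\Sigma$ of the previous section.
For $g\ge1$, let $L_g$ be the language of words
\begin{equation}\label{eq:Lg}
\prod_{j=1}^{m} s_j^{\,t}\;c_j^{\,p_j}\;a_j^{\,x_{\ell_{j-1}}}\;b_j^{\,x_{\ell_j}}\;d_j^{\,q_j}
\end{equation}
with $1\le t\le g$, $(x_0,\dots,x_r)\in\N^{r+1}$ and $\vec p,\vec q\in\N^m$.

\begin{prop}\label{prop:Gg}
The language $L_g$ has a grammar $G_g$ of dimension $k$ and size $O(g)$ in which $g$ rules have rank $r$ and all others have rank at most $1$.
\end{prop}
\begin{proof}
Apart from the start symbol, all nonterminals have $k$ components.
Below, $t$ ranges over $1,\dots,g$ and $h$ over $1,\dots,k$.

Let $i\ge1$ occur in the pattern at the indices $j_1<\dots<j_k$.
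\begin{itemize}
\item $Y_{i,0}$ produces the tuple of empty words. One rule obtains $Y_{i,t}$ from $Y_{i,t-1}$ by appending $s_{j_h+1}$ to component $h$, for all $h$ at once.
\item $Z_{i,t}$ copies $Y_{i,t}$. For each $h$ it has one recursive rule prepending $d_{j_h}$ to component $h$, and another appending $c_{j_h+1}$ to it.
\item $X_{i,t}$ copies $Z_{i,t}$. It has one recursive rule placing $b_{j_h}$ before and $a_{j_h+1}$ after component $h$, for all $h$ at once.
\end{itemize}
Thus $X_{i,t}$ produces the $k$ maximal factors of \eqref{eq:Lg} owned by $i$.

Let $0=z_0<\dots<z_k=m$ be the indices where $0$ occurs.
The rules of rank $r$ are
\[
X_{0,t}(\alpha_1,\dots,\alpha_k)\leftarrow X_{1,t}\big((y_j)_{\ell_j=1}\big),\dots,X_{r,t}\big((y_j)_{\ell_j=r}\big),
\qquad \alpha_h=\prod_{z_{h-1}<j<z_h}y_j .
\]
The letters owned by $0$ are then added from the inside out.
\begin{itemize}
\item $X_{0,t}$ has one recursive rule placing $a_{z_{h-1}+1}$ before and $b_{z_h}$ after component $h$, for all $h$ at once.
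\item $Z_{0,t}$ copies $X_{0,t}$. For each $h$ it has one recursive rule prepending $c_{z_{h-1}+1}$ to component $h$, and another appending $d_{z_h}$ to it.
\item $Y_{0,t}$ copies $Z_{0,t}$. One rule obtains $Y_{0,t-1}$ from $Y_{0,t}$ by prepending $s_{z_{h-1}+1}$ to component $h$, for all $h$ at once.
\end{itemize}
The start symbol concatenates the components of $Y_{0,0}$.
\end{proof}

Let $M_n$ be the deterministic automaton with states $0,\dots,n-1$, where $0$ is both initial and accepting.
Each $c_j$ increments the state and each $d_j$ decrements it, when this stays in range.
The fillers loop on every state, and the letters $s_j$ loop on state $0$ only.
This automaton accepts \eqref{eq:Lg} just in case $p_j=q_j<n$ for all $j$.
So $L_g\cap\Lang{M_n}$ consists of balanced words, with $gn^m$ different labels.

\begin{exa}
For the pattern $0120$, the language $L_1\cap\Lang{M_n}$ is the language \eqref{eq:intro} of the Introduction.
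The only binary rule of $G_1$ is $X_{0,1}\to X_{1,1}X_{2,1}$, and its $n^3$ liftings correspond to the $n^3$ labels.
\end{exa}

\subsection{Optimality of the pullback}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(k,r)$ be admissible.
Over an alphabet depending only on $k$ and $r$, there are grammars $G_g$ of dimension $k$, rank $r$ and size $O(g)$, and deterministic automata $M_n$ with $n$ states, with the following property.
For all $g,n\ge1$, every grammar of dimension $k$ generating $\Lang{G_g}\cap\Lang{M_n}$ has at least
\[
g\,n^{k(r+1)}
\]
rules, whatever its rank.
The pullback grammar has at most $g\,n^{k(r+1)}+O(g\,n^{2k})$ rules.
\end{thm}
\begin{proof}
Choose a prime pattern by Proposition~\ref{prop:prime}, and take $G_g$ and $M_n$ as above.
The upper bound follows from Propositions~\ref{prop:pullback} and~\ref{prop:Gg}.

Let $H$ be any grammar of dimension $k$ for the intersection, and let $N$ be its constant from Lemma~\ref{lem:pumps}.
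Fix one of the $gn^m$ labels, and take a complete derivation of the word with this label and $x_0=\dots=x_r=N+1$.
By Lemma~\ref{lem:junction}, it is enough to show that this derivation is split.

Let $F_i$ be the set of the $2k$ fillers owned by $i$.
In $\Lang{H}$, the number of markers in a word is bounded, and the letters of $F_i$ occur equally often.
By Lemma~\ref{lem:pumps}(1), every pump therefore vanishes on markers and is constant on each $F_i$.
By Lemma~\ref{lem:pumps}(2), its support has at most $2k$ letters, so it is exactly one of the sets $F_i$.
Since $x_i>N$, each $F_i$ is the support of some pump.
Hence for each $i$ there is a node $v_i$ whose set of end letters is $F_i$.

The $k$ components of $v_i$ are disjoint factors of a sorted word, and their $2k$ end letters are distinct.
So the $h$-th component from the left begins with the $(2h-1)$-th letter of $F_i$ and ends with the $2h$-th.
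A marker is covered by $v_i$, in all of its occurrences, if it lies between two letters paired in this way, and otherwise it is not covered at all.

For $i\ge1$, the pairs are $(b_j,a_{j+1})$ with $\ell_j=i$.
The markers between them are $d_j,s_{j+1},c_{j+1}$, which are exactly the markers owned by $i$.
For $i=0$, the pairs are $(a_{z_{h-1}+1},b_{z_h})$.
The markers outside all of these intervals are $s_{z_{h-1}+1}$, $c_{z_{h-1}+1}$ and $d_{z_h}$ for $1\le h\le k$, which are exactly the markers owned by $0$.
The derivation is therefore split.
\end{proof}

\begin{cor}\label{cor:cfg}
Over a fixed alphabet of $15$ letters, the worst-case size of a smallest CFG for the intersection of a CFG of size $O(g)$ with an $n$-state deterministic automaton is $\Theta(gn^3)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $(k,r)=(1,2)$, and Proposition~\ref{prop:transducer}.
\end{proof}

\begin{cor}
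There is a fixed tree-adjoining language whose intersection with an $n$-state deterministic automaton can require $n^6$ rules in every grammar of dimension~$2$.
\end{cor}
\begin{proof}
Use the pattern $0120210$ and $g=1$.
The only rule of $G_1$ of rank greater than $1$ is $X_{0,1}(y_1y_2,\,y_4y_5)\leftarrow X_{1,1}(y_1,y_5),X_{2,1}(y_2,y_4)$, so $G_1$ is well-nested.
Well-nested grammars of dimension $2$ generate exactly the tree-adjoining languages (see \cite{Kanazawa}).
\end{proof}
\noindent
This applies in particular to tree-adjoining grammars, written in the usual way as grammars of dimension $2$ \cite{VWJ}.

The triple construction turns a pushdown automaton with $n$ states and $h$ transitions, each replacing the top of the stack by at most two symbols, into a CFG of size $O(n^2h)$.
This too is optimal.

\begin{cor}
For all $g,n\ge1$, there is a deterministic pushdown automaton of this form over a fixed alphabet, with $O(n)$ states, $O(g)$ stack symbols and $O(gn)$ transitions, such that every equivalent CFG has at least $gn^3$ rules.
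\end{cor}
\begin{proof}
For the pattern $0120$, the language $L_g$ is accepted deterministically with $O(1)$ states and $O(g)$ stack symbols.
The control checks that the input is sorted.
The top stack symbol counts the letters $s_1$, and every symbol pushed later carries this count $t$.
The letters $a_1,b_1,b_2$ push symbols that are popped by $b_3,a_2,a_3$ respectively.
The factors $s_2^t$ and $s_3^t$ are checked by a temporary top symbol counting down from $t$.
Now take the product with $M_n$.
\end{proof}

\begin{rem}
The bound on the dimension of $H$ in Theorem~\ref{thm:main} is necessary.
The language \eqref{eq:intro} has a grammar of dimension $3$ and size $O(n)$.
It first produces the triple $(a_1^xb_1^y,\,a_2^yb_2^z,\,a_3^zb_3^x)$, and then wraps each component in turn with fewer than $n$ pairs $c_j,d_j$.
\end{rem}

\subsection{The Dyck language}\label{sec:dyck}

A single counter cannot match three pairs of exponents separately.
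It turns out that one equation and one inequality suffice to force a junction.
For $Y\subseteq\N^4$, let $K_n(Y)$ be the language of words
\[
s_1\,c_1^{p_1}\,b_1^{y_1}\,d_1^{p_1}\;\;
s_2\,c_2^{p_2}\,a_2^{y_2}\,b_2^{y_3}\,d_2^{p_2}\;\;
s_3\,c_3^{p_3}\,a_3^{y_4}\,d_3^{p_3}
\]
with $\vec y\in Y$ and $p_1,p_2,p_3<n$.
These words are balanced for the pattern $0120$.

\begin{lem}\label{lem:mountains}
Suppose that on $Y$ we have $y_1+y_3=y_2+y_4$, the difference $y_1-y_2$ is bounded below, and $\min(y_2,\,y_3,\,y_1-y_2)$ is not bounded above.
Then every CFG for $K_n(Y)$ has at least $n^3$ rules.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:pumps}.
A pump $\pi$ vanishes on markers, has at most two letters in its support, and satisfies
\[
\pi(b_1)+\pi(b_2)=\pi(a_2)+\pi(a_3),\qquad \pi(b_1)\ge\pi(a_2).
\]
Its support is therefore $\{b_1,a_2\}$, $\{b_2,a_3\}$ or $\{b_1,a_3\}$, and its two nonzero entries are equal.
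Only the first kind contributes to $y_2$, only the second to $y_3$, and only the third to $y_1-y_2$.

For any label, choose $\vec y\in Y$ for which these three quantities exceed $N$.
A complete derivation of the resulting word has pumps of all three kinds.
So it has nodes $v_1$, $v_2$ and $v_0$ whose factors run from $b_1$ to $a_2$, from $b_2$ to $a_3$, and from $b_1$ to $a_3$.
It is therefore split, and Lemma~\ref{lem:junction} applies.
\end{proof}

\begin{thm}\label{thm:dyck}
Let $D$ be the Dyck language on one pair of brackets.
There are deterministic automata with $O(n)$ states whose intersections with $D$ require CFGs of size $\Omega(n^3)$.
\end{thm}
\begin{proof}
Number the letters of $\Sigma$ from $1$ to $15$.
Let $\varphi$ send the $e$-th letter to $[^e\,]^e$, followed by an opening bracket for $b_1$ and $b_2$, by a closing bracket for $a_2$ and $a_3$, and by nothing otherwise.
The images form a prefix code.
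Put
\[
R_n=\Lang{M_n}\cap s_1c_1^*b_1^*d_1^*\;s_2c_2^*a_2^*b_2^*d_2^*\;s_3c_3^*a_3^*d_3^* .
\]
Then $\varphi(R_n)$ has a deterministic automaton with $O(n)$ states, and
\[
\varphi^{-1}\big(D\cap\varphi(R_n)\big)=K_n(Y),\qquad Y=\{\vec y\mid y_1\ge y_2,\ y_1+y_3=y_2+y_4\}.
\]
The map $\varphi^{-1}$ is computed by a fixed transducer.
By Proposition~\ref{prop:transducer}, a CFG of size $s$ for $D\cap\varphi(R_n)$ gives one of size $O(s)$ for $K_n(Y)$.
Lemma~\ref{lem:mountains} concludes.
\end{proof}
\noindent
Thus a Chomsky-Sch\"utzenberger representation, given by a fixed Dyck language, a fixed homomorphism and an automaton of size $n$, can require a grammar of size $\Omega(n^3)$.
By Proposition~\ref{prop:transducer}, it never requires more.

\subsection{A trichotomy for tree contour languages}\label{sec:contours}

Call a CFG \defin{bracketed} if all of its nonterminals occur in complete derivations and all of its rules have the form
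\[
A\to(f,0)\,A_1\,(f,1)\cdots A_e\,(f,e),
\]
where $f$ is a symbol of arity $e$ and the pairs $(f,i)$ are terminals.
Several rules may use the same $f$.
The tree contour languages of \cite{MZ} have such grammars, and so do their intersections with regular languages given by automata with one initial and one accepting state.

A nonterminal $A$ is \emph{recursive} if $A\Rightarrow^+vA\bar v$ for some words $v,\bar v$.
A \defin{tripod} is a derivation $A_0\Rightarrow^*u_1A_1u_2A_2u_3$ in which $A_0,A_1,A_2$ are recursive and not necessarily distinct.
For a context-free language $L$, let $\sigma_L(n)$ be the maximum, over all transducers $\tau$ of size at most $n$, of the least size of a CFG for $\tau(L)$.

\begin{thm}
Let $L$ be generated by a bracketed grammar.
\begin{enumerate}
\item If no nonterminal is recursive, then $\sigma_L(n)=O(n)$.
\item If some nonterminal is recursive and there is no tripod, then $\sigma_L(n)=\Theta(n^2)$.
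\item If there is a tripod, then $\sigma_L(n)=\Theta(n^3)$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1), $L$ is finite, so $\tau(L)$ has an automaton of size $O(n)$.

For the other cases, give the letters $(f,0)$ and $(f,e)$ the \emph{heights} $+1$ and $-1$ when $f$ has arity $e\ge1$, and give all other letters height $0$.
Extend heights additively to words.
Every word of $L$ has height $0$, and its prefixes have nonnegative height.
If $A\Rightarrow^+vA\bar v$, then $v$ has some height $h>0$ and $\bar v$ has height $-h$.

In case (3), the upper bound is Proposition~\ref{prop:transducer}.
Take a tripod, and derivations $A_i\Rightarrow^+v_iA_i\bar v_i$ with $v_i$ of height $h_i$.
Choose $w_1,w_2$ derived from $A_1,A_2$, and $u_0A_0u_4$ derived from the start symbol.
Consider the vectors $\vec e\in\N^6$ such that
\[
u_0\,v_0^{e_1}\,u_1\,v_1^{e_2}\,w_1\,\bar v_1^{e_3}\,u_2\,v_2^{e_4}\,w_2\,\bar v_2^{e_5}\,u_3\,\bar v_0^{e_6}\,u_4\in L,
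\]
and let $Y$ be the set of the corresponding vectors
\[
(e_1h_0+e_2h_1,\ \ e_3h_1,\ \ e_4h_2,\ \ e_5h_2+e_6h_0).
\]
The height of the whole word gives $y_1+y_3=y_2+y_4$.
The height of the prefix preceding $u_2$ bounds $y_1-y_2$ below.
Taking all $e_i$ equal and large shows that $\min(y_2,y_3,y_1-y_2)$ is unbounded.
A fixed transducer can guess this factorization of its input, write the fillers of $K_n(Y)$ accordingly, and insert the letters $s_j$ and arbitrary powers of $c_j$ and $d_j$ at their places.
Running $M_n$ on its output gives a transducer of size $O(n)$ mapping $L$ onto $K_n(Y)$.
Lemma~\ref{lem:mountains} gives the lower bound.

In case (2), a single recursive nonterminal gives in the same way a transducer of size $O(n)$ mapping $L$ onto
\[
\{\,s_1c_1^{p}b_1^{y}d_1^{p}\;s_2c_2^{q}a_2^{y}d_2^{q}\mid y\in h\N,\ p,q<n\,\}.
\]
By Lemma~\ref{lem:pumps}, for large $y$ a derivation of such a word has a node whose factor runs from $b_1$ to $a_2$.
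If two pairs $(p,q)$ gave the same nonterminal at this node, exchanging the subtrees would produce a word outside the language.
So $n^2$ nonterminals are needed.

For the upper bound in case (2), expand all non-recursive nonterminals, both in the start symbol and in the rules of the recursive ones.
This process terminates.
As there is no tripod, each resulting rule of a recursive nonterminal has at most one nonterminal on its right-hand side.
So $L$ is a finite union of finite products of linear languages.
Put their grammars in a form with rules $A\to aB$, $A\to Ba$, $A\to B$ and $A\to\varepsilon$.
Each has $O(n^2)$ liftings to the nonterminals $A_{pq}$, since a lifting is determined by a transition and a state, or by at most two states.
Another $O(n^2)$ rules let $A_{pq}$ begin or end with a transition that reads nothing.
Finally, for a product $A^1\cdots A^e$, use the $O(n^2)$ rules $T^i_p\to A^i_{pq}T^{i+1}_q$.
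Start from $T^1$ at the initial state, and let $T^{e+1}$ produce $\varepsilon$ at the accepting state.
\end{proof}

\subsection{Related work}

The closest result is that of Goldstine, Price and Wotschke \cite{GPW}, who showed that a pushdown automaton with $n$ states and $g$ stack symbols can require $gn^2$ nonterminals.
Ganty and Guti\'errez \cite{GG} obtained a bound of this kind over a one-letter alphabet.
We know of no earlier superquadratic bound on the number of rules over a fixed alphabet.

If each pair of states may have its own letter, a cubic bound follows from the kind of argument used for monotone matrix multiplication \cite{JS}.
The automaton then has size $n^2$, whereas ours has size $O(n)$.
Lower bounds for semiring circuits evaluating Datalog programs \cite{ZDKRT,FKR} similarly use a separate variable for each input fact.

A different line of work concerns running time.
Lee \cite{Lee} and Satta \cite{Satta} reduce Boolean matrix multiplication to context-free and tree-adjoining parsing, and lower bounds for fixed grammars are known under hypotheses on the complexity of finding cliques \cite{ABV,BW}.
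Those results are conditional and apply to arbitrary algorithms.
Ours are unconditional, and constrain only algorithms that write down a grammar for the intersection.

\section{Conclusion}\label{sec:conclusion}

The pullback of a grammar along an automaton is worst-case optimal among all grammars of the same dimension for the same language.
The familiar parsing exponents $3$, $6$ and $k(r+1)$ are thus properties of the languages, and do not depend on a choice of parsing strategy.

We leave two questions open.
With weights in a field, Remark~\ref{rem:subtraction} gives the exponent $\omega$, and we do not know whether this is optimal for a fixed grammar and deterministic automata.
We also do not know whether the trichotomy of \S\ref{sec:contours} extends to all deterministic context-free languages, where a tripod in one grammar may be avoidable in another.

\end{document}
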